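\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}

\newcommand{\T}{\mathbb{T}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Tm}{T_{\max}}
\DeclareMathOperator{\dv}{div}

\title{A short proof of global existence and regularity for the Fokker--Planck equation of the adaptive biasing force process}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorems of Alrachid, Leli\`evre and Talhouk on the nonlocal Fokker--Planck equation of the adaptive biasing force method. Global existence and bounds uniform in time follow from one inequality: Duhamel's formula on a short time window, applied to a probability density. No supersolution or energy estimate is needed. Smoothness in time comes out of the fixed point argument that constructs the solution. The potential is only assumed to be $C^2$.
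\end{abstract}

\section{Introduction}

Let $\T=\mathbb R/\mathbb Z$, $V\in C^2(\T^n)$ and $\beta>0$. This paper concerns the problem
\begin{equation}\label{fp}
\left\{\begin{aligned}
\partial_t\psi&=\dv\big(\psi\nabla V+\beta^{-1}\nabla\psi\big)-\partial_1(\phi_\psi\psi)&&\text{in }(0,\infty)\times\T^n,\\
\psi(0)&=\psi_0&&\text{in }\T^n,
\end{aligned}\right.
\end{equation}
where, for a function $f$ on $\T^n$,
\[
\overline f(x_1)=\int_{\T^{n-1}}f(x)\,dx_2\dots dx_n,\qquad
\phi_f=\frac{\overline{f\,\partial_1V}}{\overline f}.
\]
Because of the denominator, solutions are sought in
$\D^{\sigma,p}=\{f\in W^{\sigma,p}(\T^n):\overline f>0\}$.
With $e_1=(1,0,\dots,0)$, the equation takes the form
\[
\dot\psi=\beta^{-1}\Delta\psi+F(\psi),\qquad F(f)=\dv(f\,b_f),\qquad b_f=\nabla V-\phi_f\,e_1 .
\]

Problem \eqref{fp} describes the law of the adaptive biasing force process, which is used to compute free energies in molecular dynamics. Its long-time behavior is studied in \cite{LRS,LMM} for solutions that are assumed to be regular. Jourdain, Leli\`evre and Roux \cite{JLR} construct the process by probabilistic methods, and obtain a unique weak solution in $L^\infty_tL^2_x\cap L^2_tH^1_x$ on bounded time intervals. See \cite{Ar} for related conditional McKean--Vlasov equations. The theory of strong solutions, which we reprove here, is due to Alrachid, Leli\`evre and Talhouk \cite{ALT}. We keep their notions of solution and their hypotheses.

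\begin{definition}
Let $0<T\le\infty$ and $\psi:[0,T)\to L^p(\T^n)$, with $\psi(0)=\psi_0$.
\begin{itemize}
\item[(i)] We call $\psi$ a mild solution if $\psi\in C([0,T),\D^{\sigma,p})$ and
\[
\psi(t)=e^{\beta^{-1}t\Delta}\psi_0+\int_0^te^{\beta^{-1}(t-s)\Delta}F(\psi(s))\,ds,\qquad 0\le t<T.
\]
\item[(ii)] We call $\psi$ an $L^p$-solution if $\psi\in C([0,T),L^p)\cap C^1((0,T),L^p)$ and if, for $0<t<T$, one has $\psi(t)\in W^{2,p}\cap\D^{\sigma,p}$ and $\dot\psi(t)=\beta^{-1}\Delta\psi(t)+F(\psi(t))$.
\item[(iii)] A solution of either kind is maximal if it has no proper extension of the same kind. We then write $T=\Tm$.
\end{itemize}
\end{definition}

The hypotheses are
\begin{align*}
[\mathcal H_1]&\qquad \psi_0\in\D^{\sigma,p},\quad \psi_0\ge0,\quad \textstyle\int_{\T^n}\psi_0=1;\\
[\mathcal H_2]&\qquad n\ge2,\quad n<p<\infty,\quad 1+n/p<\sigma<2.
\end{align*}
The first theorem gives existence, uniqueness and regularity.

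\begin{theorem}\label{loc}
Under $[\mathcal H_1]$ and $[\mathcal H_2]$, problem \eqref{fp} has exactly one maximal $L^p$-solution $\psi$, which is also its only maximal mild solution. It has the following properties.
\begin{itemize}
\item[(i)] $\psi\in C((0,\Tm),W^{2,p})\cap C^{(\sigma-\tau)/2}([0,\Tm),W^{\tau,p})$ for all $\tau\in[0,\sigma)$.
\item[(ii)] $\dot\psi\in C^\infty((0,\Tm),L^p)$.
\item[(iii)] Let $\sigma_{\rm opt}=\frac15(8+\frac{2n}p)$. If $\psi_0\in\D^{\sigma_{\rm opt},p}$, then $\psi\in C^\rho([0,\Tm),C^{1+\rho})$ for $0<\rho<\frac15(1-\frac np)$. If $\psi_0\in\D^{8/5,\infty}$, this holds for $0<\rho<\frac15$.
\item[(iv)] $\psi\in C^\infty((0,\Tm),C^2)$. In particular, $\psi$ is a classical solution.
\end{itemize}
\end{theorem}

The second theorem is the global result.

\begin{theorem}\label{glo}
Under $[\mathcal H_1]$ and $[\mathcal H_2]$, the solution of Theorem~\ref{loc} satisfies:
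\begin{itemize}
\item[(i)] $\Tm=\infty$;
\item[(ii)] $\sup_{t\ge\delta}\|\psi(t)\|_{W^{\rho,p}}<\infty$ for all $\delta>0$ and $\rho\in[\sigma,2)$, and the orbit $\{\psi(t):t\ge0\}$ is relatively compact in $C^1(\T^n)$.
\end{itemize}
\end{theorem}

These are Theorems 1 and 2 of \cite{ALT}, except that the time regularity in parts (i), (ii) and (iv) of Theorem~\ref{loc} is somewhat stronger than stated there.

In \cite{ALT}, global existence rests on a chain of estimates. A one-dimensional supersolution bounds $\psi$ in $L^2_tL^\infty_x$. Two energy estimates for $\psi$ and a further one for the supersolution improve this to $L^\infty_tL^\infty_x$, and a singular Gronwall lemma then controls the $W^{\sigma,p}$ norm. We replace this chain by the single inequality \eqref{key}. Take $\beta=1$ and start Duhamel's formula at time $t-h$. Since $\psi(t-h)$ is a probability density, the free term is an average of translates of the heat kernel $G_h$. Its norm is therefore at most that of $G_h$, whatever the solution has done before. For small $h$ the integral term can be absorbed, first in $L^\infty$ and then in $W^{\sigma,p}$.

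The local theory becomes shorter too. We treat the length of the time interval as a parameter in the contraction, so that the fixed point is automatically smooth in time. One elliptic identity then gives $C^2$ regularity in space. This replaces both the abstract H\"older theory for $\dot\psi$ and the bootstrap through $W^{3,p}$, $W^{4,p}$ and $W^{5,p}$ in \cite{ALT}. Unlike that bootstrap, it differentiates $V$ only twice.

The tools are not new, and our contribution is to reduce the two theorems to them. The heat equation for $\overline\psi$ and the boundedness of $b_\psi$ are used in \cite{JLR,ALT}, and the former already in \cite{LRS}. Duhamel's formula in divergence form is applied to \eqref{fp} in \cite{JLR}, where an iteration over Lebesgue exponents gives an $L^2$ bound on bounded time intervals. Combining a sliding time window with conservation of mass is familiar from chemotaxis; see \cite[Section 3]{BBTW}. Rescaling time to prove smoothness is the parameter trick of \cite[Section 3.4]{He} and \cite{An}. Our uniqueness argument is the usual one for a quadratic flux in $L^p$ with $p>n$, as in \cite{FJR}.

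Section~\ref{not} lists the linear facts that we use. Section~\ref{local} constructs a regular local solution. Section~\ref{max} treats the marginal, uniqueness and positivity. Section~\ref{global} contains the a priori bound and completes both proofs.

\section{Notation and linear preliminaries}\label{not}

Replacing $V$ by $\beta V$ and rescaling time, we assume that $\beta=1$. Hypothesis $[\mathcal H_2]$ is in force throughout. Function spaces are over $\T^n$, and $\|\cdot\|_p$ and $\|\cdot\|_{\tau,p}$ are the norms of $L^p$ and $W^{\tau,p}$. All these norms are translation invariant. For fractional $\tau$, one may take either the Slobodeckij or the Bessel potential spaces. We use the Sobolev embedding
\begin{equation}\label{sob}
W^{\tau,p}\hookrightarrow C^{1+\alpha}\qquad\text{if }\tau\le 2\text{ and }0<\alpha<\tau-1-n/p,
\end{equation}
and the following weak form of Schauder's estimate for the Laplacian \cite[Chapter 4]{GT}:
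\begin{equation}\label{sch}
(1-\Delta)^{-1}:C^\alpha\to C^2\quad\text{is bounded for }0<\alpha<1.
\end{equation}

Let $P_tf=e^{t\Delta}f=G_t*f$, where the periodic heat kernel $G_t$ is a smooth probability density. The semigroup $P_t$ is strongly continuous and contractive on each $W^{\tau,p}$, and it commutes with $f\mapsto\overline f$. For $0<t\le1$,
\begin{align}
\|\Delta^kP_tf\|_{\tau,p}&\le C\,t^{-k-\frac{\tau-\theta}2}\|f\|_{\theta,p}
&&(k=0,1,\dots;\ \tau\ge0;\ 0\le\theta\le\tau+2k),\label{heat}\\
\|P_t\dv g\|_q&\le C\,t^{-\frac12-\frac n{2q}}\|g\|_{q/2}
&&(q=p\text{ or }q=\infty).\label{div}
\end{align}
The first is the standard smoothing estimate (see \cite[Chapter 15, Section 1]{Ta}; the Slobodeckij case follows by real interpolation). The second is Young's inequality for convolution with $\nabla G_t$.

\section{Local existence}\label{local}

We construct a mild solution that is smooth in time, and then show that it is $C^2$ in space.

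\subsection{A mild solution that is smooth in time}

\begin{lemma}\label{alg}
The maps $f\mapsto\phi_f\in C^1$ and $f\mapsto F(f)\in C^0$ are $C^\infty$ on $\{f\in C^1:\overline f>0\}$. They are bounded and Lipschitz on each set $\{\|f\|_{C^1}\le R,\ \overline f\ge m\}$ with $R,m>0$. The same is true with $C([0,1],C^k)$ in place of $C^k$, $k=0,1$.
\end{lemma}

\begin{proof}
Both $C^1$ and $C([0,1],C^1)$ are Banach algebras containing the components of $\nabla V$. The functions $\phi_f$ and $fb_f$ are built from $f$ by bounded linear maps, products and the inversion of $\overline f$, all of which are smooth operations. On the given set, $1/\overline f$ is bounded in the algebra, and it is Lipschitz in $f$ because $1/\overline f-1/\overline g=(\overline g-\overline f)/(\overline f\,\overline g)$. Finally, $\dv$ is bounded from $C^1$ to $C^0$.
\end{proof}

\begin{proposition}\label{fix}
For all $R,m>0$ there is $\ell>0$ with the following property. If $\|\psi_0\|_{\sigma,p}\le R$ and $\overline{\psi_0}\ge m$, then \eqref{fp} has a mild solution on $[0,\ell)$ that belongs to $C^\infty((0,\ell),W^{\sigma,p})$.
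\end{proposition}

\begin{proof}
Let $E=C([0,1],W^{\sigma,p})$. For $0<\lambda<1$, define $a_\lambda\in E$ and $K_\lambda:C([0,1],L^p)\to E$ by
\[
a_\lambda(s)=P_{\lambda s}\psi_0,\qquad (K_\lambda g)(s)=\lambda\int_0^sP_{\lambda r}\,g(s-r)\,dr .
\]
If we write $\psi(\lambda s)=a_\lambda(s)+v(s)$, the integral equation for $\psi$ on $[0,\lambda]$ becomes
\begin{equation}\label{fixed}
v=K_\lambda F(a_\lambda+v).
\end{equation}
Since $\partial_\lambda^kP_{\lambda r}=r^k\Delta^kP_{\lambda r}$, estimate \eqref{heat} gives, for $0<r\le1$ and $k\ge0$,
\[
\|\partial_\lambda^kP_{\lambda r}\|_{W^{\sigma,p}\to W^{\sigma,p}}\le C_k\lambda^{-k},\qquad
\|\partial_\lambda^kP_{\lambda r}\|_{L^p\to W^{\sigma,p}}\le C_k\lambda^{-k}(\lambda r)^{-\sigma/2}.
\]
The first bound is uniform in $r$ and the second is integrable in $r$. By Taylor's formula, $a_\lambda$ and $K_\lambda$ are therefore $C^\infty$ in $\lambda$, in the norm of $E$ and in operator norm respectively. Moreover, $\|K_\lambda\|\le C\lambda^{1-\sigma/2}$.

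Let $B$ be a closed ball about $0$ in $E$, so small that $|v|\le m/2$ pointwise for $v\in B$. For such $v$ we have $\overline{a_\lambda+v}\ge m/2$. By \eqref{sob} and Lemma~\ref{alg}, the map $v\mapsto F(a_\lambda+v)$ is bounded and Lipschitz from $B$ to $C([0,1],L^p)$, with constants independent of $\lambda$ and depending on $\psi_0$ only through $R$ and $m$. Hence there is $\ell=\ell(R,m)\in(0,1)$ such that, for $\lambda\le\ell$, the right side of \eqref{fixed} is a $\frac12$-contraction from $B$ into $\frac12B$. Let $v_\lambda$ be its fixed point. The derivative in $v$ of $v-K_\lambda F(a_\lambda+v)$ is within $\frac12$ of the identity, so $\lambda\mapsto v_\lambda$ is $C^\infty$ on $(0,\ell)$ by the implicit function theorem.

Now $\psi(t)=P_t\psi_0+v_\ell(t/\ell)$ is a mild solution. For $\lambda<\ell$, the function $s\mapsto v_\ell(\lambda s/\ell)$ lies in $B$ and solves \eqref{fixed}, so it equals $v_\lambda$. Thus $\psi(\lambda)=a_\lambda(1)+v_\lambda(1)$, which is $C^\infty$ in $\lambda$.
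\end{proof}

\subsection{Regularity in space}

We say that $\psi$ is a \emph{regular solution} on $[0,T)$ if it solves \eqref{fp} pointwise and
\[
\psi\in C([0,T),\D^{\sigma,p})\cap C^\infty((0,T),C^2).
\]
A regular solution is both an $L^p$-solution and a mild solution.

\begin{proposition}\label{reg}
The solution of Proposition~\ref{fix} is regular.
\end{proposition}

\begin{proof}
Differentiating the Fourier coefficients of the integral equation shows that, for each $t\in(0,\ell)$,
\begin{equation}\label{nondiv}
\dot\psi=\Delta\psi+b_\psi\cdot\nabla\psi+\psi\dv b_\psi
\end{equation}
as distributions on $\T^n$. The coefficient $\dv b_\psi$ is merely continuous, so we remove it by an exponential change of unknown. Set
\[
U(t,x)=V(x)-\int_0^{x_1}\phi_\psi(t,z)\,dz+x_1\int_0^1\phi_\psi(t,z)\,dz .
\]
This function is periodic, it satisfies $\Delta U=\dv b_\psi$, and it lies in $C^\infty((0,\ell),C^2)$ by Lemma~\ref{alg}. Since $e^U$ is $C^2$ and $\psi$ is $C^1$ in space, the product rule holds in distributions. With \eqref{nondiv}, it gives
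\[
\Delta(e^U\psi)=e^U\big(\dot\psi+(2\nabla U-b_\psi)\cdot\nabla\psi+|\nabla U|^2\psi\big).
\]
By Proposition~\ref{fix} and \eqref{sob}, both $e^U\psi$ and the right side belong to $C^\infty((0,\ell),C^\alpha)$ for some $\alpha>0$. So $e^U\psi\in C^\infty((0,\ell),C^2)$ by \eqref{sch}. Multiplying by $e^{-U}$ gives the same for $\psi$, and \eqref{nondiv} then holds pointwise.
\end{proof}

\section{Diffusion equation, uniqueness and maximum principle}\label{max}

From now on we assume $[\mathcal H_1]$ and put $m=\min\overline{\psi_0}>0$. Every mild solution and every $L^p$-solution on $[0,T)$ satisfies
\begin{equation}\label{duh}
\psi(t)=P_h\psi(t-h)+\int_0^hP_rF(\psi(t-r))\,dr,\qquad 0<h\le t<T.
\end{equation}
For a mild solution this follows from the semigroup property. For an $L^p$-solution, the map $r\mapsto P_r\psi(t-r)\in L^p$ is continuous on $[0,h]$ and $C^1$ on $(0,h)$, with derivative $-P_rF(\psi(t-r))$. This gives \eqref{duh}, with the integral understood as an improper one.

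\begin{proposition}\label{basic}
\begin{itemize}
\item[(i)] Every mild or $L^p$-solution satisfies $\overline\psi(t)=P_t\overline{\psi_0}$. In particular, $\overline\psi\ge m$ and $\int_{\T^n}\psi(t)=1$.
\item[(ii)] Two such solutions with the same initial datum agree on their common interval.
\item[(iii)] A regular solution is nonnegative.
\end{itemize}
\end{proposition}

\begin{proof}
(i) By the definition of $\phi_f$, we have $\overline{F(f)}=\partial_1\big(\overline{f\partial_1V}-\phi_f\overline f\big)=0$. Now integrate \eqref{duh}, with $h=t$, over $x_2,\dots,x_n$.

(ii) Let $\psi$ and $\chi$ be two solutions, both defined on a compact interval $[0,S]$, and let $w=\psi-\chi$. By (i), $\overline\psi=\overline\chi\ge m$, and so
\[
\psi b_\psi-\chi b_\chi=w\nabla V-\frac{w\;\overline{\psi\,\partial_1V}+\chi\;\overline{w\,\partial_1V}}{\overline\psi}\,e_1 .
\]
As $\psi$ and $\chi$ are bounded in $L^p$ on $[0,S]$, H\"older's inequality bounds the $L^{p/2}$ norm of this field by $C\|w\|_p$. Suppose that $w(t_0)=0$, and let $I=[t_0,t_0+h]\cap[0,S]$ with $h\le1$. By \eqref{duh} and \eqref{div},
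\[
\max_I\|w\|_p\le C\,h^{\frac12-\frac n{2p}}\max_I\|w\|_p ,
\]
with $C$ independent of $t_0$ and $h$. Since $p>n$, a fixed small $h$ forces $w=0$ on $I$. Starting from $t_0=0$, finitely many steps cover $[0,S]$.

(iii) Fix $S<T$. The function $\dv b_\psi$ is continuous on $[0,S]\times\T^n$ by Lemma~\ref{alg}; let $L$ exceed its maximum. Suppose that $z=e^{-Lt}\psi$ has a negative minimum on this set. It is attained at a positive time, and there $\dot z\le0$, $\nabla z=0$ and $\Delta z\ge0$. But then \eqref{nondiv} gives $\dot z=\Delta z+(\dv b_\psi-L)z>0$, a contradiction.
\end{proof}

\section{A priori estimates and global existence}\label{global}

\subsection{A bound uniform in time}

\begin{proposition}\label{bound}
If $\psi$ is a regular solution on $[0,T)$, with $T\le\infty$, then
\[
\sup_{0\le t<T}\big(\|\psi(t)\|_{\sigma,p}+\|F(\psi(t))\|_p\big)<\infty .
\]
\end{proposition}

\begin{proof}
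Let $\|\cdot\|$ be the supremum norm or a norm $\|\cdot\|_{\tau,p}$, and let $0<h\le1$. For $t\ge h$, the function $\psi(t-h)$ is a probability density by Proposition~\ref{basic}. Hence $P_h\psi(t-h)$ is an average of translates of $G_h$, and
\begin{equation}\label{avg}
\|P_h\psi(t-h)\|\le\|G_h\|.
\end{equation}
For $t<h$ we use $\|P_t\psi_0\|\le\|\psi_0\|$ instead. In both cases \eqref{duh} gives
\begin{equation}\label{key}
\|\psi(t)\|\le\|\psi_0\|+\|G_h\|+\int_0^{\min(t,h)}\|P_rF(\psi(t-r))\|\,dr,\qquad 0\le t<T .
\end{equation}
Fix $S<T$, and consider the finite quantities
\[
M=\max_{[0,S]}\|\psi\|_\infty,\qquad N=\max_{[0,S]}\|\psi\|_{\sigma,p}.
\]
The constants $C_j$ below depend neither on $S$ nor on $h$.

\medskip\noindent\textbf{First step.}
Since $\psi\ge0$, the function $\phi_\psi$ is an average of $\partial_1V$, so $|b_\psi|\le2\|\nabla V\|_\infty$. Recall that $F(\psi)=\dv(\psi b_\psi)$. By \eqref{key} and \eqref{div} with $q=\infty$,
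\[
M\le\|\psi_0\|_\infty+\|G_h\|_\infty+C_1h^{1/2}M .
\]
Choosing $h$ with $C_1h^{1/2}\le\frac12$ bounds $M$ independently of $S$.

\medskip\noindent\textbf{Second step.}
We have
\[
F(\psi)=b_\psi\cdot\nabla\psi+(\Delta V-\partial_1\phi_\psi)\psi,\qquad
\partial_1\phi_\psi=\frac{\overline{\psi\,\partial_1^2V+(\partial_1V-\phi_\psi)\,\partial_1\psi}}{\overline\psi}.
\]
Using $\overline\psi\ge m$, the first step and \eqref{sob}, we obtain on $[0,S]$
\begin{equation}\label{lin}
\|F(\psi)\|_p\le\|F(\psi)\|_\infty\le C_2\Big(1+\frac Mm\Big)\|\psi\|_{C^1}\le C_3N .
\end{equation}
By \eqref{key} and \eqref{heat},
\[
N\le\|\psi_0\|_{\sigma,p}+\|G_h\|_{\sigma,p}+C_4h^{1-\sigma/2}N .
\]
A new choice of $h$, with $C_4h^{1-\sigma/2}\le\frac12$, bounds $N$ independently of $S$. The bound on $F(\psi)$ follows from \eqref{lin}.
\end{proof}

\subsection{Proof of Theorems~\ref{loc} and~\ref{glo}}

\noindent\textbf{Global existence and uniqueness.}
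By Propositions~\ref{fix}, \ref{reg} and~\ref{basic}(ii), there is a regular solution $\psi$ with a largest interval of definition $[0,T)$. By Propositions~\ref{basic}(i) and~\ref{bound}, we have $\overline\psi\ge m$ and $\|\psi\|_{\sigma,p}\le R$ on $[0,T)$ for some $R$. So from any time $t_0<T$ we can start a regular solution with datum $\psi(t_0)$ and lifespan $\ell(R,m)$. It agrees with $\psi$ where both are defined. If $T$ were finite, a choice of $t_0>T-\ell$ would extend $\psi$ as a regular solution beyond $T$. Hence $T=\infty$.

By Proposition~\ref{basic}(ii), every mild or $L^p$-solution is a restriction of $\psi$. This proves the existence and uniqueness statement of Theorem~\ref{loc}, and Theorem~\ref{glo}(i). As $\psi$ is regular, we also have parts (ii) and (iv) of Theorem~\ref{loc}, and the continuity in $W^{2,p}$ in part (i).

\medskip\noindent\textbf{Theorem~\ref{glo}(ii).}
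Let $h=\min(\delta,1)$. For $t\ge\delta$ and $\rho\in[\sigma,2)$, we combine \eqref{duh}, \eqref{avg}, \eqref{heat} and Proposition~\ref{bound} to get
\[
\|\psi(t)\|_{\rho,p}\le\|G_h\|_{\rho,p}+C\int_0^hr^{-\rho/2}\,dr .
\]
The right side is finite and independent of $t$. By Proposition~\ref{bound} and \eqref{sob}, the whole orbit is bounded in $C^{1+\alpha}$ for some $\alpha>0$. It is thus relatively compact in $C^1$ by the Arzel\`a--Ascoli theorem.

\medskip\noindent\textbf{Theorem~\ref{loc}(i).}
Let $0\le\tau<\sigma$, $t\ge0$ and $0<h\le1$. By \eqref{duh},
\[
\psi(t+h)-\psi(t)=\int_0^h\big(\Delta P_r\psi(t)+P_rF(\psi(t+h-r))\big)\,dr .
\]
So \eqref{heat} and Proposition~\ref{bound} give, uniformly in $t$,
\[
\|\psi(t+h)-\psi(t)\|_{\tau,p}\le C\int_0^h\big(r^{-1+\frac{\sigma-\tau}2}+r^{-\frac\tau2}\big)\,dr\le C'h^{\frac{\sigma-\tau}2}.
\]
For $h>1$ the final bound holds because the orbit is bounded in $W^{\sigma,p}$.

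\medskip\noindent\textbf{Theorem~\ref{loc}(iii).}
Taking $\tau=\sigma-2\rho$ in part (i) and using \eqref{sob}, we find
\begin{equation}\label{hol}
\psi\in C^\rho([0,\infty),C^{1+\rho})\qquad\text{whenever }0<3\rho<\sigma-1-n/p .
\end{equation}
Here we may use any pair $(\sigma,p)$ for which $[\mathcal H_1]$ and $[\mathcal H_2]$ hold. Indeed, a regular solution for one such pair is an $L^p$-solution for every other, so all pairs give the same $\psi$. For $\sigma=\sigma_{\rm opt}$ we have $\sigma-1-\frac np=\frac35(1-\frac np)$, which gives the first assertion. If $\psi_0\in\D^{8/5,\infty}$, then $\psi_0\in\D^{\sigma,p}$ for all $\sigma<\frac85$ and $p<\infty$. Taking $\sigma$ close to $\frac85$ and $p$ large in \eqref{hol} gives every $\rho<\frac15$. \qed

\end{document}
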